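\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\oHom}{\overline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cok}{\operatorname{Coker}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\Md}{\operatorname{Mod}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Mimo}{\operatorname{\mathbf{Mimo}}}
\newcommand{\Cok}{\operatorname{\mathbf{Cok}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
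\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Almost split sequences in monomorphism categories]
{Almost split sequences in monomorphism categories of bound quivers over exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=kQ/I$ be a non-semisimple bound quiver algebra of finite global dimension, and let $\cC$ be a Krull-Schmidt exact category which is $\Ext$-finite or $\Hom$-finite. We prove that the monomorphism category $\cS_A(\cC)$ has almost split sequences if and only if $\cC$ has almost split sequences, enough projectives and enough injectives. Neither of the two finiteness assumptions can be omitted. We extend the Ringel-Schmidmeier formula for the Auslander-Reiten translation to this setting, as an isomorphism of functors, and apply it to stably Calabi-Yau Frobenius categories. This answers three questions of Luo and Zhu.
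\vskip5pt
\noindent{\it Key words and phrases.} Monomorphism categories, exact categories, almost split sequences, Auslander-Reiten translation, Calabi-Yau categories.

\noindent{\it MSC2020:} 16G70, 16G20, 18A25, 18G65.
\end{abstract}

\maketitle

\section{Introduction}

We fix a field $k$ and write $D=\Hom_k(-,k)$ and $\otimes=\otimes_k$. Categories and functors are $k$-linear, and exact categories are essentially small. The letter $A$ denotes an algebra $kQ/I$, where $Q$ is a finite quiver, possibly with oriented cycles, and $I$ is an admissible ideal.

\subsection{Background}

For an exact category $\cC$, let $\cS(\cC)$ be the category of inflations of $\cC$ with the degreewise exact structure. When $\cC$ is the module category of an artin algebra, Ringel and Schmidmeier \cite{RS} proved that $\cS(\cC)$ has almost split sequences. They computed its translation in three steps: take the cokernel, apply the translation of $\cC$, and turn the resulting map into a monomorphism by the construction $\Mimo$.

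Still over module categories, this formula was extended to linearly oriented quivers of type $\mathbb A_n$ in \cite{XZZ}. Almost split sequences were shown to exist for acyclic quivers in \cite{LZh} and for acyclic quivers with monomial relations in \cite{ZX}. Existence and the translation for dualisable pro-species are treated in \cite{GKKP1}. Luo and Zhu went beyond module categories.

\begin{thm}[{\cite[Theorem A]{LZ}}]\label{thm:LZ}
Let $\mathcal V$ be a dualizing $k$-variety. Suppose that $\cC$ is functorially finite and extension closed in the category of finitely presented $\mathcal V$-modules, and has enough projectives and injectives. Then $\cS(\cC)$ has almost split sequences, and $\tau_\cS f\cong\Mimo\tau_\cC\,\underline{\Cok f}$ for each object $f$.
\end{thm}

For $\cC$ Frobenius and stably $d$-Calabi-Yau they deduced that $\tau_\cS^6f\cong f\la 6d-4\ra$, where $\la1\ra$ is the suspension of the stable monomorphism category. They left three problems open \cite[Sections 1.2 and 7.2]{LZ}.

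\begin{enumerate}[label=(Q\arabic*)]
\item Does $\cS(\cC)$ have almost split sequences if $\cC$ is $\Hom$-finite and Krull-Schmidt and has almost split sequences, but lacks enough projectives or injectives? The test case is $\operatorname{coh}\mathbb P^1$.
\item What is the corresponding theory for separated monomorphism categories of acyclic quivers over exact categories?
\item In the stably $d$-Calabi-Yau case, is there an isomorphism of functors $\tau_\cS\cong\Mimo\Cok\la d-1\ra$?
\end{enumerate}

\subsection{Main results}

We work with the category $\cS=\cS_A(\cC)$ of exact functors $X:\md A\to\cC$. Such a functor is determined by the representation $X(A)$ of $(Q,I)$ in $\cC$, and we put $\Cok X=X(DA)$. For $A=kQ$ this is the separated monomorphism category of $Q$ over $\cC$. For $Q=(1\to2)$ it is $\cS(\cC)$, and $\Cok$ is the usual cokernel functor.

\begin{mainthm}\label{thm:A}
Let $A$ be non-semisimple of finite global dimension. Let $\cC$ be a Krull-Schmidt exact category which is $\Ext$-finite or $\Hom$-finite. The following are equivalent.
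\begin{enumerate}
\item $\cS_A(\cC)$ has almost split sequences.
\item $\cC$ has almost split sequences, enough projectives and enough injectives.
\end{enumerate}
In this case $\cS_A(\cC)$ is Krull-Schmidt and $\Ext$-finite, with enough projectives and injectives.
\end{mainthm}

Thus the answer to (Q1) is negative for every category $\cC$ in the question. Together with the next theorem, Theorem \ref{thm:A} also answers (Q2).

\begin{mainthm}\label{thm:B}
Assume the equivalent conditions of Theorem \ref{thm:A}.
\begin{enumerate}
\item There is an isomorphism $\overline{\tau_\cS X}\cong\tau_\cC\,\underline{\Cok X}$ of representations in the costable category $\overline\cC$, natural in $X\in\cS$.
\item If $A=kQ$, then $\tau_\cS X\cong\Mimo\tau_\cC\,\underline{\Cok X}$ for every object $X$.
\item Let $T$ be the lift of $\tau_\cC$ given in Construction \ref{con:T}, which does not depend on $A$. Then there is an isomorphism of functors
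$$\tau_\cS\cong\Mimo\circ\, T\circ\Cok:\ \underline\cS\longrightarrow\overline\cS .$$
\end{enumerate}
\end{mainthm}

Some comments on these statements follow.

\begin{enumerate}[label=(\roman*)]
\item {\bf Scope.} No ambient module category is required, and $\cC$ need not be $\Hom$-finite. For instance, the theorems apply to maximal Cohen-Macaulay modules over a complete Cohen-Macaulay isolated singularity with coefficient field $k$.

\item {\bf Sharpness.} There is one category $\cC_0$, satisfying the hypotheses of Theorem \ref{thm:LZ}, such that $\cS_A(\cC_0)$ has almost split sequences only if $A$ has finite global dimension (Proposition \ref{prop:gldim}). The finiteness assumption on $\cC$ cannot be dropped either (Proposition \ref{prop:skew}).

\item {\bf Epimorphism categories.} The functor $\Cok$ is fully faithful, and its image is the epimorphism category $\mathcal F=\mathcal F_A(\cC)$. So Theorem \ref{thm:A} holds for $\mathcal F$ as well, and $\tau_{\mathcal F}\cong\Cok\circ\Mimo\circ\, T$.

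\item {\bf Methods and earlier ideas.} The proof in \cite{LZ} transports almost split sequences through morphism and functor categories. We use instead two adjunctions between $\cC$ and $\cS$, and a finite bimodule resolution of $A$. The use of finitely presented functors goes back to \cite{AR}. The idea of replacing the cokernel by a Nakayama functor comes from \cite{ZX,HLXZ,GKKP1}. For $\Mimo$ as an adjoint see \cite{BM}, and for translations as stable approximations see \cite{LNP}.
\end{enumerate}

As in \cite{LZ}, a Frobenius category $\cC$ is called \emph{stably $d$-Calabi-Yau} if $\underline\cC$ is $\Hom$-finite and there is a bifunctorial isomorphism $D\uHom(C,C')\cong\uHom(C',C[d])$. We call it \emph{bimodule $d$-Calabi-Yau} if such a duality exists on the dg enhancement of $\underline\cC$ (Definition \ref{def:CY}).

\begin{mainthm}\label{thm:C}
Let $A$ have finite global dimension, and let $\cC$ be a Krull-Schmidt stably $d$-Calabi-Yau Frobenius category.
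\begin{enumerate}
\item If $\cC$ is bimodule $d$-Calabi-Yau, then $\tau_\cS\cong\Mimo\Cok\la d-1\ra$ as functors. If in addition $(DA)^{\otimes^{\mathbf L}_A\ell}\cong A[m]$ in the derived category of bimodules, then $\tau_\cS^\ell\cong\la\ell(d-1)+m\ra$ as functors.
\item If $A=kQ$, both formulas hold on objects without the bimodule hypothesis on $\cC$. In particular, $\tau_\cS^hX\cong X\la hd-2\ra$ if $Q$ is Dynkin with Coxeter number $h$.
\item Without that hypothesis, the functors $\tau_\cS$ and $\Mimo\Cok\la d-1\ra$ need not be isomorphic, even for $Q=(1\to2)$.
\end{enumerate}
\end{mainthm}

So (Q3) has a negative answer as posed, and a positive answer for bimodule Calabi-Yau categories. We do not decide the intermediate case in which the Serre functor is isomorphic to $[d]$ as a triangle functor. For $Q=(1\to2)$, part (2) reads $\tau_\cS^3f\cong f\la3d-2\ra$. For linearly oriented $\mathbb A_n$, Serre functors and their periodicity were studied over selfinjective algebras in \cite{XZZ,BM}, and related results over Frobenius categories are in \cite{FS}.

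\subsection{Outline of the paper}
Section 2 collects facts on exact categories, and Section 3 sets up the category $\cS_A(\cC)$. Theorem \ref{thm:A} is proved in Section 4. Section 5 treats $\Mimo$, and Section 6 proves Theorem \ref{thm:B}. Section 7 proves Theorem \ref{thm:C}. Section 8 discusses sheaves on curves and the sharpness of Theorem \ref{thm:A}.

\section{Almost split sequences and stable categories}

\subsection{Almost split extensions}
Let $\cE$ be an exact category; our reference is \cite{Bu}. It is \emph{$\Ext$-finite} if all spaces $\Ext^1(X,Y)$ are finite dimensional. We write $h\xi$ and $\xi g$ for the pushout and pullback of an extension $\xi$.

A morphism $h$ is \emph{injectively trivial} if $h\xi=0$ for all $\xi$. Equivalently, it extends along every inflation starting at its source. Factoring out these morphisms gives the costable category $\overline\cE$, with morphism spaces $\oHom$. The stable category $\underline\cE$ and $\uHom$ are defined dually. If there are enough injectives, the injectively trivial morphisms are those factoring through an injective.

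A non-zero $\delta\in\Ext^1(X,Z)$ is \emph{almost split} if $\delta g=0$ for all non-retractions $g$ and $h\delta=0$ for all non-sections $h$. Then $X$ and $Z$ are \emph{endo-local}, that is, they have local endomorphism rings. The category $\cE$ \emph{has almost split sequences} if every endo-local non-projective object occurs as such an $X$, and every endo-local non-injective object as such a $Z$. The following is standard, cf.\ \cite{LNP,INP}.

\begin{lem}\label{lem:pair}
Let $0\neq\delta\in\Ext^1(X,Z)$ with $Z$ endo-local, and suppose that $\delta g=0$ for all non-retractions $g$.
\begin{enumerate}
\item For each non-zero $\xi\in\Ext^1(X,Y)$ there is $h:Y\to Z$ with $h\xi=\delta$.
\item $\delta$ is almost split.
\item If $t$ is a linear form with $t(\delta)\ne0$, then the pairing
$\oHom(Y,Z)\times\Ext^1(X,Y)\to k$, $(h,\xi)\mapsto t(h\xi)$,
is non-degenerate in both variables.
\end{enumerate}
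\end{lem}

\begin{proof}
(1) The deflation of $\xi$ is not a retraction, so it annihilates $\delta$. Hence $\delta$ is a pushout of $\xi$.

(2) If $h\delta\neq0$, then $h'h\delta=\delta$ for some $h'$. So $1-h'h$ is not invertible, and $h$ is a section.

(3) One half follows from (1). If $h$ is not injectively trivial, choose $\eta$ with $h\eta\ne0$. The dual of (1) gives $g$ with $h\eta g=\delta$.
\end{proof}

By (3), a $\Hom$-finite Krull-Schmidt exact category with almost split sequences is $\Ext$-finite.

\begin{thm}[{\cite[Theorem 3.6]{INP}}]\label{thm:ARS}
An $\Ext$-finite Krull-Schmidt exact category $\cE$ has almost split sequences if and only if there is an equivalence $\tau_\cE:\underline\cE\to\overline\cE$ with bifunctorial isomorphisms
$$D\uHom(X,Y)\cong\Ext^1(Y,\tau_\cE X),\qquad D\Ext^1(X,Y)\cong\oHom(Y,\tau_\cE X).$$
\end{thm}

The two isomorphisms are equivalent forms of one duality, see \cite[Lemma 3.1]{HP}. They show that $\underline\cE$ and $\overline\cE$ are $\Hom$-finite. The next lemma is a variant of Wakamatsu's lemma.

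\begin{lem}\label{lem:wak}
Let $\cE$ be Krull-Schmidt. If $N$ is the source of an injectively trivial inflation, then $N$ has an inflation into an injective object.
\end{lem}

\begin{proof}
Write the inflation as $[u,0]^T:N\to J\oplus J'$ with $u$ left minimal \cite[Corollary 1.4]{KS}. Then $u$ is injectively trivial, and it is an inflation by \cite[Proposition 7.6]{Bu}. Let $j:J\to E$ be any inflation. Since $ju$ is an inflation, $u=rju$ for some $r$. By minimality $rj$ is invertible, so $j$ splits. Thus $J$ is injective.
\end{proof}

\subsection{Finitely presented functors}
Assume now that $\cE$ has enough projectives and injectives, with syzygy $\Omega$ and cosyzygy $\Sigma$. For a left exact functor $G:\cE\to\Md k$ put $\underline G(Y)=\cok(GP\to GY)$, where $P\to Y$ is a deflation from a projective. The spaces $\underline G(\Omega^jY)$, $j\geq0$, are the homology of $G$ applied to an augmented projective resolution of $Y$. So the horseshoe lemma attaches to a conflation $Y'\to Y\to Y''$ a natural exact sequence
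\begin{equation}\label{eq:les}
\cdots\to\underline G(\Omega Y')\to\underline G(\Omega Y)\to\underline G(\Omega Y'')\to\underline G(Y')\to\underline G(Y)\to\underline G(Y'').
\end{equation}
For $G=\Hom(X,-)$ we have $\underline G=\uHom(X,-)$, and the sequence continues with $\Ext^1(X,Y')\to\Ext^1(X,Y)$. There is a dual sequence for contravariant functors, with $\Sigma$ in place of $\Omega$.

\begin{lem}[cf.\ \cite{AR}]\label{lem:fp}
Finitely presented contravariant functors on $\underline\cE$ are closed under kernels, cokernels and extensions. Each $\Ext^1(-,Z)$ is finitely presented, and each finitely presented functor embeds in one of these.
\end{lem}

\begin{proof}
Every morphism of $\underline\cE$ is isomorphic to the class of a deflation $Y\to Y''$. By \eqref{eq:les} its kernel $Y'$ is a weak kernel in $\underline\cE$, which gives the first assertion. The cokernel of $\uHom(-,Y)\to\uHom(-,Y'')$ embeds in $\Ext^1(-,Y')$, with equality if $Y$ is injective.
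\end{proof}

\section{Monomorphism categories and exact functors}

From now on $\cC$ is a Krull-Schmidt exact category. Let $\md A$ be the category of finite dimensional right modules, with simples $S_i$, projective covers $P_i$ and Nakayama functor $\nu=-\otimes_ADA$. Our convention is that an arrow $i\to j$ gives a map $P_i\to P_j$.

Let $\rep(A,\cC)$ be the category of representations of $(Q,I)$ in $\cC$. We view a representation either as a functor $P_i\mapsto V_i$ on projective modules, or as an object $V=\bigoplus V_i$ with a left $A$-action.

\subsection{The exact structure}

\begin{defn}
The \emph{monomorphism category} $\cS=\cS_A(\cC)$ is the category of exact functors $\md A\to\cC$. A sequence in $\cS$ is a conflation if its value at every module is one. For $X\in\cS$, let $\Cok X=X(DA)$ be the representation $P\mapsto X(\nu P)$.
\end{defn}

By the $3\times3$ lemma, $\cS$ is extension closed in the exact category of all functors $\md A\to\cC$. It is also closed under summands. So it is an idempotent complete exact category. The assignment $X\mapsto X\circ D$ gives an exact equivalence
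\begin{equation}\label{eq:dual}
\cS_A(\cC)^{\op}\simeq\cS_{A^{\op}}(\cC^{\op}),
\end{equation}
which interchanges $X(A)$ and $\Cok X$.

To compare with the usual definition, embed $\cC$ as an extension closed subcategory in an abelian category \cite[Theorem A.1]{Bu}.

\begin{prop}\label{prop:smon}
The functor $X\mapsto X(A)$ identifies $\cS$ with the full subcategory of those $V\in\rep(A,\cC)$ with $\Tor_1^A(S_i,V)=0$ and $S_i\otimes_AV\in\cC$ for all $i$. The conflations become the vertexwise conflations. For $A=kQ$, the condition says that each map $\bigoplus_{j\to i}V_j\to V_i$ is an inflation.
\end{prop}

\begin{proof}
Right exact functors from $\md A$ to the abelian category correspond to representations in it, by $V\mapsto-\otimes_AV$. By induction on length, $-\otimes_AV$ is exact with values in $\cC$ precisely when the stated condition holds. A vertexwise exact sequence of such representations stays exact under $M\otimes_A-$, because $\Tor_1$ vanishes. For $A=kQ$, use the resolution $0\to\bigoplus_{j\to i}P_j\to P_i\to S_i\to0$.
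\end{proof}

We use this identification freely. By \eqref{eq:dual}, $\Cok$ is fully faithful too.

\subsection{Two adjunctions}
For a projective module $P$, define an exact functor $F_P:\cC\to\cS$ by
$$F_PC=\Hom_A(P,-)\otimes C\cong D\Hom_A(-,\nu P)\otimes C.$$
Put $F=F_A$.

\begin{lem}\label{lem:adj}
There are isomorphisms, natural in all variables including $P$,
$$\Hom_\cS(F_PC,Y)\cong\Hom_\cC(C,Y(P)),\qquad\Hom_\cS(X,F_PC)\cong\Hom_\cC(X(\nu P),C).$$
Both hold with $\Ext^1$ in place of $\Hom$. The first holds with $\oHom$, and the second with $\uHom$.
\end{lem}

\begin{proof}
The two adjunctions are Yoneda's lemma for the two descriptions of $F_PC$. For any adjoint pair $(L,R)$ of exact functors, with unit $\eta$ and counit $\varepsilon$, the maps $\xi\mapsto(R\xi)\eta$ and $\zeta\mapsto\varepsilon(L\zeta)$ are mutually inverse by the triangle identities. This gives the statement on $\Ext^1$.

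Let $h:F_PC\to Y$ correspond to $h':C\to Y(P)$. For $\zeta\in\Ext^1(C',C)$, the extension $h(F_P\zeta)$ corresponds to $h'\zeta$. By the second adjunction, every extension starting at $F_PC$ is a pullback of some $F_P\zeta$. Hence $h$ is injectively trivial if and only if $h'$ is. The last claim is dual.
\end{proof}

In particular, $F_P$ preserves projectives and injectives.

Let $B$ be a finite dimensional $A$-bimodule which is projective on each side. It gives two exact endofunctors of $\cS$,
$$Y_B=Y(-\otimes_AB),\qquad Y^B=Y(\Hom_A(B,-)).$$
Both preserve $\add FC$ for each $C$, since every exact functor $\md A\to\md k$ is of the form $\Hom_A(P,-)$. Both constructions turn short exact sequences of such bimodules into conflations. Moreover $Y_A=Y=Y^A$, and naturally in $Y$,
\begin{equation}\label{eq:free}
Y_{A\otimes A}\cong F(Y(A)),\qquad Y^{A\otimes A}\cong F(Y(DA)).
\end{equation}
So the multiplication $A\otimes A\to A$ yields a deflation $F(Y(A))\to Y$ and an inflation $Y\to F(Y(DA))$. This proves the next lemma.

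\begin{lem}\label{lem:enough}
If $\cC$ has enough projectives, so does $\cS$, and the projectives of $\cS$ are the summands of the objects $FC$ with $C$ projective. They are preserved by $Y\mapsto Y_B$, by $Y\mapsto Y^B$ and by evaluation at any module. The same holds for injectives. \qed
\end{lem}

Put $A^e=A\otimes A^{\op}$. If $A$ has finite global dimension, it has a finite resolution $\mathbf B$ by finitely generated projective bimodules $B_i$ \cite[1.5]{Ha}. We fix one and split it into sequences
\begin{equation}\label{eq:res}
0\to K_{i+1}\to B_i\to K_i\to0,\qquad K_0=A,\quad K_i=0\text{ for }i\gg0 .
\end{equation}
These split as one-sided modules, so each $K_i$ is projective on each side.

\subsection{The Krull-Schmidt property}
The following lemma is immediate for $\Hom$-finite $\cC$, but needs an argument in general.

\begin{lem}\label{lem:KS}
If $\cC$ has enough projectives and injectives, and $\underline\cC$ and $\overline\cC$ are $\Hom$-finite, then $\cS$ is Krull-Schmidt.
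\end{lem}

\begin{proof}
Since $X\mapsto X(A)$ is faithful, each object is a finite sum of indecomposables. Let $X$ be indecomposable, and let $\Gamma$ be the image of $\End X$ in the semiperfect ring $E=\prod_i\End_\cC X(S_i)$. A product of $l$ endomorphisms vanishing at the simples vanishes at all modules of length at most $l$. So $\End X\to\Gamma$ has nilpotent kernel. Thus $\Gamma$ has no non-trivial idempotents, and it suffices to show that $\Gamma$ is local.

Let $\mathfrak a_i$ be the ideal of endomorphisms of $C=X(S_i)$ that factor as $C\to J\to R\to C$, with $J$ injective and $R$ projective. If $R_0\to C$ is a deflation from a projective, then $\mathfrak a_i$ has codimension at most $\dim\uHom(C,C)+\dim\oHom(C,R_0)$.

In such a factorization, the map $C\to R$ extends along the inflation $X(S_i)\to X(\nu P_i)$, and the map $R\to C$ lifts along the deflation $X(P_i)\to X(S_i)$. Lemma \ref{lem:adj} turns these into maps $X\to F_{P_i}R\to X$. Their composite is the given endomorphism at $S_i$, and is zero at the other simples. Hence $\Gamma$ contains the ideal $\mathfrak a=\prod\mathfrak a_i$ of $E$, which has finite codimension.

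In a semiperfect ring, idempotents lift modulo every ideal, and an ideal not contained in the radical contains a non-zero idempotent \cite{Ni}. If $\mathfrak a\not\subseteq\rad E$, then $1\in\mathfrak a$, so $\Gamma=E$ is local. Otherwise $1+\mathfrak a$ is a group, so $\mathfrak a\subseteq\rad\Gamma$. An idempotent of $\Gamma/\mathfrak a$ lifts to $E$, and the lift lies in $\Gamma$. So the finite dimensional algebra $\Gamma/\mathfrak a$ is local, and therefore so is $\Gamma$.
\end{proof}

\section{A criterion for the existence of almost split sequences}

\subsection{Necessity}
We first show that a single almost split sequence of $\cS$ already satisfies the translation formula in $\overline\cC$. Here $A$ is arbitrary, and no projectives or injectives are assumed.

\begin{prop}\label{prop:local}
Let $\cC$ be $\Ext$-finite with almost split sequences. If $\Ext^1_\cS(X,Z)$ contains an almost split extension, then $Z(P)\cong\tau_\cC X(\nu P)$ in $\overline\cC$, naturally in the projective module $P$.
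\end{prop}

\begin{proof}
By Lemma \ref{lem:adj}, $\Ext_\cS^1(X,F_PC)$ is finite dimensional. So the pairing of Lemma \ref{lem:pair} is perfect for $Y=F_PC$. We obtain isomorphisms, natural in $C$ and $P$,
\begin{equation}\label{eq:chain}
\begin{split}
\oHom_\cC(C,Z(P))&\cong\oHom_\cS(F_PC,Z)\cong D\Ext_\cS^1(X,F_PC)\\
&\cong D\Ext^1_\cC(X(\nu P),C)\cong\oHom_\cC(C,\tau_\cC X(\nu P)).
\end{split}
\end{equation}
Now apply Yoneda's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}, $(1)\Rightarrow(2)$]
Let $C\in\cC$ be indecomposable and non-projective, and let $i$ be any vertex. The ring $\End(F_{P_i}C)\cong\End_A(P_i)^{\op}\otimes\End C$ is local, because $\End_A(P_i)$ is $k$ plus a nilpotent ideal. Evaluation at $S_i$ is an exact left inverse of $F_{P_i}$. Hence $F_{P_i}C$ is not projective, and $F_{P_i}$ preserves non-retractions.

By assumption there is an almost split extension in some $\Ext^1_\cS(F_{P_i}C,Z)$. It corresponds to a non-zero element of $\Ext^1_\cC(C,Z(P_i))$ which is annihilated by all non-retractions. Its component in some indecomposable summand of $Z(P_i)$ is non-zero, and is almost split by Lemma \ref{lem:pair}. Together with \eqref{eq:dual}, this shows that $\cC$ has almost split sequences. In particular, $\cC$ is $\Ext$-finite under either hypothesis.

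Since $0<\operatorname{gl.dim}A<\infty$, some module has projective dimension one. So there is a non-split monomorphism $\alpha:P\to P'$ between projective modules. Then $\nu\alpha$ is not a section. As its source is injective, it is not a monomorphism. Choose a vertex $i$ and a non-zero map $v:P_i\to\nu P$ with $(\nu\alpha)v=0$.

Let $N\in\cC$ be indecomposable and non-injective. Write $N\cong\tau_\cC C$ in $\overline\cC$, with $C$ indecomposable and non-projective. Put $X=F_{P_i}C$, and let $Z$ be the first term of the almost split sequence ending at $X$. The map
$$v\otimes1:C\to\Hom_A(P_i,\nu P)\otimes C=X(\nu P)$$
is a section annihilated by $X(\nu\alpha)$. Apply $\tau_\cC$ and Proposition \ref{prop:local}. This gives a map $s:N\to Z(P)$ which is a section in $\overline\cC$, such that $Z(\alpha)s$ is injectively trivial.

The injectively trivial endomorphisms of $N$ form a proper ideal of the local ring $\End N$. So $s$ is a section in $\cC$, and hence an inflation. The map $Z(\alpha)$ is an inflation because $Z$ is exact. Thus $Z(\alpha)s$ is an injectively trivial inflation. By Lemma \ref{lem:wak}, $\cC$ has enough injectives. By \eqref{eq:dual}, it has enough projectives.
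\end{proof}

\subsection{Sufficiency}
This direction, and everything deduced from it below, also holds for semisimple $A$.

\begin{proof}[Proof of Theorem \ref{thm:A}, $(2)\Rightarrow(1)$]
The category $\cC$ is $\Ext$-finite. By Theorem \ref{thm:ARS} and Lemmas \ref{lem:enough} and \ref{lem:KS}, $\cS$ is Krull-Schmidt with enough projectives and injectives.

Fix $X\in\cS$. For $j\ge0$ and a finite dimensional bimodule $B$ which is projective on each side, put
$$H_{B,j}(Y)=D\uHom_\cS(X,\Omega^j(Y^B)).$$
By Lemma \ref{lem:enough} this is a contravariant functor on $\underline\cS$. We claim that all $H_{K_i,j}$ are finitely presented and have finite dimensional values.

Put $N=\tau_\cC(X(DA))\in\cC$. Since $F$ is exact and preserves projectives, it commutes with $\Omega$. So \eqref{eq:free}, Lemma \ref{lem:adj} and Theorem \ref{thm:ARS} give natural isomorphisms
\begin{align*}
H_{A\otimes A,j}(Y)&\cong D\uHom_\cC\bigl(X(DA),\Omega^j(Y(DA))\bigr)\cong\Ext^1_\cC\bigl(\Omega^j(Y(DA)),N\bigr)\\
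&\cong\Ext^1_\cC(Y(DA),\Sigma^jN)\cong\Ext^1_\cS(Y,F\Sigma^jN).
\end{align*}
This functor has finite dimensional values, and it is finitely presented by Lemma \ref{lem:fp}. The same holds for $H_{B_i,j}$, because $B_i\in\add(A\otimes A)$. Apply \eqref{eq:les} to the natural conflation $Y^{K_i}\to Y^{B_i}\to Y^{K_{i+1}}$ and dualize. We get exact sequences of functors
$$H_{K_{i+1},j}\to H_{B_i,j}\to H_{K_i,j}\to H_{K_{i+1},j+1}\to H_{B_i,j+1}.$$
The claim follows by descending induction on $i$, for all $j$ at once.

In particular, $H=H_{A,0}=D\uHom_\cS(X,-)$ is finitely presented and $\underline\cS$ is $\Hom$-finite. As $\Ext^1_\cS(X,Y)$ is a quotient of $\uHom_\cS(X,\Sigma Y)$, the category $\cS$ is $\Ext$-finite.

Now let $X$ be indecomposable and non-projective. By Lemma \ref{lem:fp}, $H$ embeds in some $\Ext^1_\cS(-,Z)$. Choose a non-zero linear form $\varphi\in H(X)$ which vanishes on the radical of $\uHom_\cS(X,X)$. Then $H(g)\varphi=0$ for every non-retraction $g:Y\to X$. So the image of $\varphi$ in $\Ext^1_\cS(X,Z)$ is non-zero and is annihilated by all non-retractions. By Lemma \ref{lem:pair}, its component in a suitable indecomposable summand of $Z$ is almost split. Sequences with a given first term exist by \eqref{eq:dual}.
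\end{proof}

\section{Minimal monomorphisms of representations}

In this section and the next, $A$ has finite global dimension, and $\cC$ is $\Ext$-finite and satisfies condition (2) of Theorem \ref{thm:A}.

Let $\Md\cC$ be the category of functors $\cC^{\op}\to\Md k$. It contains $\cC$ by the Yoneda embedding. For $Y\in\cS$ and $W\in\rep(A,\Md\cC)$, let $\Hom(Y,W)$ be the space of morphisms of representations. Put
$$\oHom(Y,W)=\cok\bigl(\Hom(J,W)\to\Hom(Y,W)\bigr),$$
where $Y\to J$ is an inflation into an injective object of $\cS$. This is a functor of $Y\in\overline\cS$.

\begin{defn}
If $\oHom(-,W)$ is representable on $\overline\cS$, we denote the representing object by $\Mimo W$.
\end{defn}

By Yoneda's lemma, $\Mimo$ is a functor on the full subcategory where it is defined. For $Q=(1\to2)$, part (1) below shows that $\Mimo(f:V_1\to V_2)$ is $[f,e]^T:V_1\to V_2\oplus J$, for any inflation $e$ into an injective $J$. This agrees with \cite{RS,LZ}. Part (3) is a form of the epivalence of \cite{GKKP2,LZ}.

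\begin{prop}\label{prop:mimo}
Let $V\in\rep(A,\cC)$.
\begin{enumerate}
\item Let $Z\in\cS$, and let $p:Z\to V$ be a morphism of representations which is invertible in $\overline\cC$ at each vertex. Then $p$ induces an isomorphism $Z\cong\Mimo V$.
\item Such a morphism $p$ exists.
\item Let $A=kQ$ and $Z\in\cS$. If $\overline Z\cong\overline V$ in $\rep(A,\overline\cC)$, then $Z\cong\Mimo V$ in $\overline\cS$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We show that $p$ induces bijections $\oHom(\Sigma^jY,Z)\to\oHom(\Sigma^jY,V)$ for all $Y\in\cS$ and $j\ge0$. For $Y=FC$ this is the map $\oHom_\cC(\Sigma^jC,p)$, which is bijective. So the statement holds for each $Y_{B_i}$, by \eqref{eq:free}. The functors $\Hom(-,Z)$ and $\Hom(-,V)$ are left exact on $\cS$. Apply the dual of \eqref{eq:les} to the conflations $Y_{K_{i+1}}\to Y_{B_i}\to Y_{K_i}$. The five lemma and descending induction give the statement for each $Y_{K_i}$, and so for $Y$.

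(2) We argue as in the construction of Auslander-Buchweitz approximations. There are vertexwise split conflations
$$K_{i+1}\otimes_AV\to B_i\otimes_AV\to K_i\otimes_AV,$$
whose middle terms lie in $\add FV\subseteq\cS$. Suppose that $p':Z'\to K_{i+1}\otimes_AV$ has been found. Choose an inflation $Z'\to J$ into an injective of $\cS$, and let $Z\in\cS$ be the cokernel of the inflation $Z'\to(B_i\otimes_AV)\oplus J$. The map $p'$ and the projection onto $B_i\otimes_AV$ induce $p:Z\to K_i\otimes_AV$.

At each vertex we have a morphism of conflations whose first two components are invertible in $\overline\cC$. So is the third, by the five lemma and the dual of \eqref{eq:les} for the functors $\Hom_\cC(-,C)$. Descending induction on $i$ ends at $K_0\otimes_AV=V$.

(3) By (1), it suffices to lift the given isomorphism to a morphism $Z\to V$. Choose representatives $p_i:Z_i\to V_i$, and correct them one at a time, treating $j$ before $i$ whenever there is an arrow $j\to i$. The failure of commutativity at the arrows ending at $i$ is a map $\bigoplus_{j\to i}Z_j\to V_i$ factoring through an injective. It extends along the inflation $\bigoplus_{j\to i}Z_j\to Z_i$ to a map factoring through the same injective. Subtract this extension from $p_i$.
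\end{proof}

For $A=kQ$, every representation in $\overline\cC$ has the form $\overline V$. By (2) and (3), the object $\Mimo\overline V:=\Mimo V$ is well defined up to isomorphism. This is the meaning of Theorem \ref{thm:B}(2).

\section{The translation formula}

\subsection{Lifting the translation}
The functor $\tau_\cC$ produces only representations in $\overline\cC$, on which $\Mimo$ is not a functor. We therefore replace it by a functor defined on $\cC$ itself. A bifunctor is called \emph{biexact} if it is exact in each variable.

\begin{constr}\label{con:T}
Choose an exact sequence $0\to\Hom_\cC\to R^0\xrightarrow{\partial}R^1$ of functors $\cC^{\op}\times\cC\to\Md k$, with $R^0$ and $R^1$ biexact. Define
$$T:\cC\to\Md\cC,\qquad TC=D\cok\bigl(R^0(C,-)\to R^1(C,-)\bigr).$$
Such a sequence always exists. Let $U,U'$ run over a skeleton of the projectives of $\cC$, and take
\begin{align*}
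R^0(C,C')&=\textstyle\prod_U\Hom_k\bigl(\cC(U,C),\cC(U,C')\bigr),\\
R^1(C,C')&=\textstyle\prod_{U,U'}\Hom_k\bigl(\cC(U,C)\otimes\cC(U',U),\cC(U',C')\bigr),
\end{align*}
with $(\partial\phi)(f\otimes g)=\phi(fg)-\phi(f)g$. The kernel of $\partial$ consists of the natural transformations $\cC(-,C)\to\cC(-,C')$ on the projectives. It equals $\cC(C,C')$ because $C$ has a projective presentation.
\end{constr}

Any choice of $R^0\to R^1$ may be used below. The case $A=k$ of Theorem \ref{thm:B}(3) says that $\oHom(-,TC)\cong\oHom_\cC(-,\tau_\cC C)$. In this sense $T$ lifts $\tau_\cC$.

\begin{exm}\label{ex:mod}
Let $\cC$ be the category of finite dimensional left modules over a finite dimensional algebra $\Lambda$. Choose a presentation $L_1\to L_0\to\Lambda\to0$ by finitely generated projective bimodules, and take $R^j(C,C')=\Hom_\Lambda(L_j\otimes_\Lambda C,C')$. Then $T$ takes values in $\cC$:
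$$TC=\Ker\bigl(\nu_\Lambda(L_1\otimes_\Lambda C)\to\nu_\Lambda(L_0\otimes_\Lambda C)\bigr).$$
This is $D\operatorname{Tr}C$, computed from a functorial presentation.
\end{exm}

For an $A$-bimodule $U$, put $\HH_0U=A\otimes_{A^e}U$ and $\HH^0U=\Hom_{A^e}(A,U)$.

\begin{lem}\label{lem:biex}
Let $G:(\md A)^{\op}\times\md A\to\Md k$ be biexact, and put $U=G(DA,A)$. Then $U$ is a projective bimodule and $G(A,A)\cong U\otimes_ADA$. Moreover, there is an isomorphism
$$\HH_0G(DA,A)\cong\HH^0G(A,A),$$
natural in $G$, and $\Ext^n_{A^e}(A,G(A,A))=0$ for $n>0$.
\end{lem}

\begin{proof}
By right exactness, $G(DL,M)\cong M\otimes_AU\otimes_AL$ for finite dimensional right modules $M$ and left modules $L$. This gives the formula for $G(A,A)$. Tensoring projective resolutions of $L$ and $M$ and using biexactness, we get $\Tor_1^{A^e}(U,L\otimes M)=0$. Every simple bimodule has the form $L\otimes M$. So $U$ is flat, and hence projective, over the finite dimensional algebra $A^e$.

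Let $(a_r)$ and $(a_r^*)$ be dual bases of $A$ and $DA$. For $a\in A$ we have
$$\textstyle\sum aa_r\otimes a_r^*=\sum a_r\otimes a_r^*a,\qquad\sum a_ra\otimes a_r^*=\sum a_r\otimes aa_r^*.$$
Hence $u\mapsto\sum a_ru\otimes a_r^*$ induces a natural map $\HH_0U\to\HH^0(U\otimes_ADA)$. For $U=A\otimes A$ we have $U\otimes_ADA=\End_k(A)$, and the map is the bijection from $A$ onto the right multiplications. Also $\Ext^n_{A^e}(A,\End_k(A))=\Ext_A^n(A,A)=0$ for $n>0$. Both conclusions pass to direct sums and summands, and so to all projective $U$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
By Theorem \ref{thm:A}, Theorem \ref{thm:ARS} applies to $\cS$. So \eqref{eq:chain} holds for every $X\in\cS$ with $Z=\tau_\cS X$, naturally in $X$. This proves (1). Part (2) follows from (1) and Proposition \ref{prop:mimo}(3).

For (3), let $X,Y\in\cS$. The functors $R^j(X(-),Y(-))$ are biexact. So Lemma \ref{lem:biex} gives natural isomorphisms
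$$N^j(X,Y):=\HH_0R^j(X(DA),Y(A))\cong\HH^0R^j(X(A),Y(A)),\qquad j=0,1.$$
The first expression is right exact in $Y$ and the second is left exact. Thus $N^j(X,-)$ is exact. By the second expression, the kernel of $N^0\to N^1$ is
$$\HH^0\Hom_\cC(X(A),Y(A))=\Hom_\cS(X,Y).$$
Let $L(X,Y)$ be its cokernel. By the first expression and Yoneda's lemma,
$$DL(X,Y)\cong\HH^0\bigl((T\Cok X)(Y(A))\bigr)\cong\Hom(Y,T\Cok X).$$

Take a conflation $Y\to J\to Y'$ with $J$ injective. The snake lemma gives an exact sequence
$$\Hom_\cS(X,J)\to\Hom_\cS(X,Y')\to L(X,Y)\to L(X,J).$$
So the kernel of the last map is $\Ext^1_\cS(X,Y)$, naturally in $X$ and $Y$. Dualizing, we obtain bifunctorial isomorphisms
$$\oHom(Y,T\Cok X)\cong D\Ext^1_\cS(X,Y)\cong\oHom_\cS(Y,\tau_\cS X).$$
Hence $\Mimo T\Cok X$ exists and is naturally isomorphic to $\tau_\cS X$. \qed

\section{The Frobenius case}

Let $A$ have finite global dimension, and let $\cC$ be a Krull-Schmidt stably $d$-Calabi-Yau Frobenius category. By Theorem \ref{thm:ARS}, $\cC$ has almost split sequences and $\tau_\cC\cong[d-1]$. So the previous sections apply. By Lemma \ref{lem:enough}, $\cS$ is Frobenius; for $Q=(1\to2)$ this is due to Chen \cite{Ch}.

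For a Frobenius category $\cE$, let $\cT_\cE$ be the dg category of acyclic complexes of projective objects. Taking cycles in degree zero gives the standard triangle equivalence $H^0\cT_\cE\simeq\underline\cE$.

\subsection{The functor $\Mimo\Cok$}

\begin{prop}\label{prop:N}
The functor $\mathbb N=\Mimo\Cok$ is a triangle endofunctor of $\underline\cS$. If $(DA)^{\otimes_A^{\mathbf L}\ell}\cong A[m]$ in the derived category of bimodules, then $\mathbb N^\ell\cong\la m\ra$.
\end{prop}

\begin{proof}
Let $\mathbf L$ be a bounded complex of finite dimensional bimodules which are projective on each side. For $x\in\cT_\cS$, let $x_{\mathbf L}$ be the total complex of $x(-\otimes_A\mathbf L)$. By Lemma \ref{lem:enough}, $x\mapsto x_{\mathbf L}$ is a dg endofunctor of $\cT_\cS$. Composition of these functors corresponds to the tensor product of complexes.

We use the following observation. Suppose that a double complex has finitely many non-zero columns and contractible rows. If $s$ is a family of contractions of the rows and $\partial$ is the total differential, then $\partial s+s\partial$ is the identity plus a nilpotent map. So the total complex is contractible.

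If $\mathbf L$ is acyclic, each $(x^j)_{\mathbf L}$ is a bounded acyclic complex of projectives, and hence contractible. By the observation, $x_{\mathbf L}$ is contractible. Thus quasi-isomorphisms of bimodule complexes induce isomorphisms of functors on $H^0\cT_\cS$.

Choose a finite projective bimodule resolution $\mathbf N\to DA$, for example $\mathbf B\otimes_ADA\otimes_A\mathbf B$. It gives a natural map of complexes of representations
\begin{equation}\label{eq:N}
x_{\mathbf N}(A)\to x(DA).
\end{equation}
By the observation, applied to the cone, this is a homotopy equivalence of complexes over $\cC$. Let $X$ and $Z$ be the degree zero cycles of $x$ and $x_{\mathbf N}$. We obtain a natural morphism $Z\to\Cok X$ which is invertible in $\overline\cC$ at each vertex. By Proposition \ref{prop:mimo}(1), the functor $x\mapsto x_{\mathbf N}$ induces $\mathbb N$. Finally, the hypothesis on $DA$ gives a quasi-isomorphism $\mathbf N^{\otimes_A\ell}\to A[m]$.
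\end{proof}

\subsection{Calabi-Yau categories}

\begin{defn}\label{def:CY}
The category $\cC$ is \emph{bimodule $d$-Calabi-Yau} if the dg bimodules $(x,y)\mapsto D\cT_\cC(x,y)$ and $(x,y)\mapsto\cT_\cC(y,x)[d]$ are isomorphic in the derived category of $\cT_\cC$-bimodules.
\end{defn}

This condition is established for singularity categories of symmetric orders in \cite{HI}. See \cite{JM} for its relation to triangulated Calabi-Yau structures.

\begin{proof}[Proof of Theorem \ref{thm:C}(1) and (2)]
(1) Let $x,y\in\cT_\cS$. The functors $x^j$ and $y^j$ have projective values, so they send short exact sequences to split ones. Hence $G=\cT_\cC(x(-),y(-))$ is a complex of biexact functors, and $\HH^0G(A,A)=\cT_\cS(x,y)$. Since the resolution $\mathbf B$ of $A$ is bounded, Lemma \ref{lem:biex} gives natural quasi-isomorphisms
$$\mathbf B\otimes_{A^e}\cT_\cC(x(DA),y(A))\to\cT_\cS(x,y)\to\Hom_{A^e}\bigl(\mathbf B,\cT_\cC(x(A),y(A))\bigr).$$

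Fix a zigzag of quasi-isomorphisms of dg bimodules as in Definition \ref{def:CY}. The algebra $A$ acts on $x(DA)$ and $y(A)$ by chain maps. So evaluating the zigzag at these objects gives quasi-isomorphisms of complexes of $A$-bimodules, natural in $x$ and $y$. Using also \eqref{eq:N}, we find
\begin{align*}
D\cT_\cS(x,y)&\simeq\Hom_{A^e}\bigl(\mathbf B,D\cT_\cC(x(DA),y(A))\bigr)\\
&\simeq\Hom_{A^e}\bigl(\mathbf B,\cT_\cC(y(A),x(DA))\bigr)[d]\\
&\simeq\Hom_{A^e}\bigl(\mathbf B,\cT_\cC(y(A),x_{\mathbf N}(A))\bigr)[d]\simeq\cT_\cS(y,x_{\mathbf N})[d].
\end{align*}
Taking $H^0$ shows that $\mathbb N\la d\ra$ is the Serre functor of $\underline\cS$. Thus $\tau_\cS\cong\mathbb N\la d-1\ra$. The second assertion follows from Proposition \ref{prop:N}.

(2) Evaluation is exact and preserves projectives, so it commutes with suspension. Theorem \ref{thm:B}(1) therefore gives
$$\overline{\tau_\cS X}\cong\overline{\Cok X}[d-1]\cong\overline{\mathbb NX}[d-1]\cong\overline{\mathbb NX\la d-1\ra}$$
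in $\rep(A,\overline\cC)$. By Proposition \ref{prop:mimo}(3), $\tau_\cS X\cong\mathbb NX\la d-1\ra$ for every $X$. Now iterate and apply Proposition \ref{prop:N}.

For Dynkin $Q$ one may take $(\ell,m)=(h,h-2)$, see \cite{MY}. This holds over any field. Indeed, the $h$-th power of the derived Nakayama functor sends each $P_i$ to $P_i[h-2]$. So it is given by $A[h-2]$ twisted by an automorphism fixing the vertices, and such an automorphism is inner because $Q$ is a tree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(3)]
Let $\operatorname{char}k\ne2$ and $Q=(1\to2)$. Let $\cC$ be the category of finite dimensional modules over $\Lambda=k[\epsilon]/(\epsilon^2)$. Since $\underline\cC\simeq\md k$, the category $\cC$ is stably $d$-Calabi-Yau for every $d$.

Let $\sigma$ be the automorphism $\epsilon\mapsto-\epsilon$. The kernel of the multiplication $\Lambda\otimes\Lambda\to\Lambda$ is generated by $z=\epsilon\otimes1-1\otimes\epsilon$, and $\epsilon z=-z\epsilon$. So it is $\Lambda$ twisted by $\sigma$. This has two consequences. First, the second bimodule syzygy of $\Lambda$ is $\Lambda$. As $\nu_\Lambda\cong\mathrm{id}$, Example \ref{ex:mod} gives $T\cong\mathrm{id}$, and Theorem \ref{thm:B}(3) gives $\tau_\cS\cong\mathbb N$. Second, there are natural conflations $X^\sigma\to\Lambda\otimes X\to X$ in $\cS$ with projective middle term, where $X^\sigma$ is the twist of $X$. Hence $\la d-1\ra\cong(-)^\sigma$ for even $d$. It remains to show that $(-)^\sigma\not\cong\mathrm{id}$ on $\underline\cS$.

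Consider the objects
$$U=(0\to k),\qquad V=(k=k),\qquad W=(\epsilon\Lambda\subset\Lambda),$$
each with stable endomorphism ring $k$. Let $a:U\to V$, $b:V\to W$ and $c:W\to U$ be given at vertex $2$ by $1\mapsto1$, $1\mapsto\epsilon$ and $1\mapsto1$. They induce an isomorphism $k\to k$ on the ambient module, the submodule and the quotient, respectively. So they are non-zero in $\underline\cS$.

The twist fixes $U$ and $V$, and $\sigma$ identifies $W^\sigma$ with $W$. Under these identifications it sends $a,b,c$ to $a,-b,c$. A natural isomorphism $\mathrm{id}\cong(-)^\sigma$ would thus give non-zero scalars with $\lambda_U=\lambda_V=-\lambda_W=-\lambda_U$, which is impossible. So $\tau_\cS\not\cong\mathbb N\la d-1\ra$ for every even $d$.
\end{proof}

\section{Examples}

\subsection{Coherent sheaves on curves}
For the test case in (Q1) we can list all the almost split sequences that do exist.

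\begin{prop}
Let $\cC$ be the category of coherent sheaves on a smooth projective curve, and let $A=kQ$ with $Q$ connected. If $Q=(1\to\cdots\to n)$, then the end terms of almost split sequences in $\cS$ are exactly the objects $(0\to\cdots\to0\to C)$ with $C$ indecomposable. For every other $Q$, the category $\cS$ contains no almost split sequence.
\end{prop}

\begin{proof}
By Serre duality, $\underline\cC=\cC=\overline\cC$ and $\tau_\cC$ is an autoequivalence of $\cC$. Suppose that an almost split sequence starts at $Z$ and ends at $X$. Let $\alpha:P\to P'$ be the minimal projective resolution of a module $M$. Since $Z(\alpha)$ is a monomorphism, so is $X(\nu\alpha)$, by Proposition \ref{prop:local}. Its kernel is $X(\tau_AM)$. Hence $X$ vanishes on every non-injective indecomposable module.

If $Q$ is not linearly oriented of type $\mathbb A_n$, then no $P_i$ is injective, and we get the contradiction $X=0$. In the linear case only $P_n$ is injective, so $X$ has the stated form.

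Conversely, let $N\to E\to C$ be almost split in $\cC$, and consider the conflation
$$(N=\cdots=N)\to(N=\cdots=N\to E)\to(0\to\cdots\to0\to C).$$
A non-retraction from $Y$ to its last term is a non-retraction $Y_n\to C$ vanishing on $Y_{n-1}$. Any lift $Y_n\to E$ maps $Y_{n-1}$ into $N$, and so defines a map to the middle term. By Lemma \ref{lem:pair}, the conflation is almost split.
\end{proof}

\subsection{Infinite global dimension}
Let $\cC_0$ be the category of bounded complexes of finite dimensional vector spaces concentrated in degrees $\le0$. It is the category of finite dimensional modules over a locally bounded category. So it satisfies the hypotheses of Theorem \ref{thm:LZ} and condition (2) of Theorem \ref{thm:A}.

\begin{prop}\label{prop:gldim}
The category $\cS_A(\cC_0)$ has almost split sequences if and only if $A$ has finite global dimension.
\end{prop}

\begin{proof}
One implication was proved in Section 4. By Proposition \ref{prop:smon}, $\cS$ is the category of bounded complexes of finitely generated projective left $A$-modules in degrees $\le0$, with degreewise split conflations. For $X=(X^{-1}\to X^0)$, the space $\Ext^1_\cS(X,Y)$ consists of the homotopy classes of maps $X\to Y[1]$. Therefore
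\begin{equation}\label{eq:two}
\Ext^1_\cS(X,Y)\cong\cok\bigl(\Hom(X^0,H^0Y)\to\Hom(X^{-1},H^0Y)\bigr).
\end{equation}
The dual of this space is $\Hom_A(H^0Y,N)$, where $N=\Ker(DA\otimes_AX^{-1}\to DA\otimes_AX^0)$. Every finite dimensional left module $N$ arises in this way.

Suppose that $\cS$ has almost split sequences. By Theorem \ref{thm:ARS}, $\Hom_A(H^0(-),N)$ is a quotient of a representable functor. So there is a chain map $Z\to N$ with $Z\in\cS$, through which every chain map $Y\to N$ with $Y\in\cS$ factors.

Choose $m>0$ with $Z^j=0$ for $j\le-m$. Let $\mathbf P\to N$ be a minimal projective resolution, and let $Y$ be its part in degrees $\ge-m$. The resulting map $Y\to Z$ vanishes in degree $-m$, so it extends by zero to $\mathbf P\to Z$. Thus $N$ is a summand of $Z$ in the derived category, and has finite projective dimension.
\end{proof}

\subsection{Categories which are not $\Ext$-finite}
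It is known that almost split sequences can fail to exist over artinian rings \cite{Zi}. The example below uses a Frobenius twist in the manner of Cozzens \cite{Co}.

Let $k=\mathbb F_p$. Let $\Delta$ be the division ring of skew Laurent series $\sum c_nv^n$ over $\overline{\mathbb F}_p$, with $vc=c^pv$. Let $\cC$ be the category of linear maps $V^{-1}\to V^0$ between finite dimensional right $\Delta$-spaces. It is a Krull-Schmidt abelian category with three indecomposables, and it satisfies condition (2) of Theorem \ref{thm:A}.

\begin{prop}\label{prop:skew}
If $Q$ is the Kronecker quiver, then $\cS_{kQ}(\cC)$ does not have almost split sequences.
\end{prop}

\begin{proof}
Let $t$ be a central variable. Let $L=\Delta$ be the left $\Delta[t]$-module on which $t$ acts as right multiplication by $v$. We claim that every non-zero polynomial $\sum d_it^i$ acts surjectively on $L$. After multiplying it on the left by a power of $v$, we may assume that the $d_iv^i$ are power series whose constant terms $a_i$ are not all zero. It then sends $cv^n$ to $(\sum a_ic^{p^{-i}})v^n$ plus higher terms. The map $c\mapsto\sum a_ic^{p^{-i}}$ is surjective on $\overline{\mathbb F}_p$, so the claim follows by successive approximation.

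The category $\cS$ consists of the two-term complexes of projective Kronecker representations over $\Delta$. Let $M$ be the representation $\Delta\rightrightarrows\Delta$ given by left multiplication by $1$ and $v$, and let $X\in\cS$ be its minimal projective resolution. Then $\End X\cong\End M$ is the centralizer of $v$, a division ring. As in \eqref{eq:two}, $\Ext^1_\cS(X,Y)\cong\Ext^1(M,H^0Y)$. For a representation $N=(\alpha,\beta:N_1\rightrightarrows N_2)$ we have
$$\Ext^1(M,N)\cong N_2/\{\beta n-(\alpha n)v: n\in N_1\}\cong\widetilde N\otimes_{\Delta[t]}L,$$
where $\widetilde N=\cok(\beta-t\alpha:N_1[t]\to N_2[t])$.

Let $E_m=(1,t:\Delta[t]_{<m}\rightrightarrows\Delta[t]_{\le m})$, where the subscripts bound the degree. Then $\widetilde E_m\cong\Delta[t]$. So $\Ext^1(M,E_m)\ne0$, and $X$ is not projective. A morphism $E_{m+1}\to E_m$ is left multiplication by a polynomial, and hence is zero for degree reasons.

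Suppose that $\delta\in\Ext^1_\cS(X,Z)$ is almost split, and put $N=H^0Z$. Over the principal ideal domain $\Delta[t]$, the module $\widetilde N$ is the direct sum of a torsion module and a free module. By the claim, $-\otimes_{\Delta[t]}L$ kills the torsion part. So some homomorphism $\widetilde N\to\Delta[t]$ does not annihilate $\delta$. For large $m$ it is induced by a morphism $f:N\to E_m$, and $f\delta\ne0$.

Apply Lemma \ref{lem:pair}(1) to a projective resolution of $E_{m+1}$. It shows that $\delta$ is a pushout along some $g:E_{m+1}\to N$. Hence $fg\ne0$, a contradiction.
\end{proof}

\end{document}
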